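# A Determinacy Theorem for Succinct Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reactive system written as a program can be exponentially smaller than its state space. Fearnley, Peled and Schewe asked whether synthesis can always deliver such a small system, and showed that a positive answer is equivalent to PSPACE = EXPTIME. Their question bounds the system and leaves the environment unrestricted. We measure both in the same way, and prove a theorem that needs no assumption from complexity theory. In every succinctly presented parity game $G$, and for every $s$, either a given player has a program of size polynomial in $|G|+s$ that beats all opposing programs of size $s$, or the opponent has a program of that size that beats all strategies. Hence every realizable automaton specification has a small system that is correct against all small environments. Moreover, if each environment can be handled by some system of size $s$, then one system of polynomial size handles them all. This characterizes the size of the smallest system for each individual specification, up to a polynomial.

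## 1 Introduction

Church's problem [5] asks for a system that answers an unending sequence of inputs and meets a specification however the inputs are chosen. It is EXPTIME-complete for CTL [13] and 2EXPTIME-complete for LTL [20], and the resulting systems can have correspondingly many states. Counting states can overstate the cost of a system, however, since $n$ bits of storage give $2^n$ states.

Fearnley, Peled and Schewe [8] therefore took systems to be online Turing machines, and called one *small* if its control and storage are polynomial in the specification. They proved that all realizable CTL formulas have small systems if, and only if, PSPACE = EXPTIME, and that the same holds for universal co-Büchi automata. For LTL they obtained systems of exponential size under the assumption PSPACE = EXPTIME.

This leaves two questions. *Is there a general guarantee of succinctness that does not depend on a collapse of complexity classes?* And *what decides whether one given specification has a small system?*

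We answer both by observing that the environment is also a reactive system, whose size can be measured in the same way. We work with parity games whose exponentially many positions are described by a machine. These include the synthesis games of symbolic safety specifications and of universal co-Büchi automata. Our main result is the following.

> In every succinct parity game $G$, for every $s$, and for either player: that player has a program of size polynomial in $|G|+s$ that beats all opposing programs of size $s$, or the opponent has a program of that size that beats all strategies.

Applied to the system, this answers the first question.

> Every realizable specification has, for each $s$, a system of size polynomial in the specification and $s$ that is correct against every environment of size $s$.

The system knows nothing about the environment except the bound $s$, and it cannot afford to compute its winning region, which is an EXPTIME-complete task. The statement applies to other succinct games too. In $n\times n$ chess, which is EXPTIME-complete [9], a player with a forced win has a program of size polynomial in $n+s$ that defeats every program of size $s$.

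Applied to the environment, the theorem answers the second question.

> If each environment can be handled by some system of size $s$, then one system of size polynomial in the specification and $s$ handles all environments.

Here the conclusion is ordinary correctness, with no restriction on the environment. Equivalently, whenever a specification has no small system, this is witnessed by a single small environment that defeats all polynomially smaller systems.

We extend this characterization to CTL. For LTL, we show that systems of singly exponential size suffice against small environments, and that exponential size is necessary. Finally, the systems in our first consequence can be made to respond in polynomial time if, and only if, PSPACE $\subseteq$ P/poly.

These results do not decide whether PSPACE = EXPTIME. Our environments are deterministic, although a random seed may be counted as part of their size. By [8], neither this restriction nor the dependence on $s$ can be dropped without that collapse. Indeed, a finite-state system that meets a safety specification against all finite-state environments, or almost surely against a fair coin, meets it against every environment.

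The closest earlier work is that of Kupferman, Lustig, Vardi and Yannakakis [12], who bound the number of states of the system and the environment. They distinguish *strong* synthesis, where one system must handle all environments, from *weak* synthesis, where the system may depend on the environment, and they show that the two differ under size bounds. We show that, for program size, they agree up to a polynomial. Bounded environments are also studied in [7, 21], and Turing machines as strategies in [6, 10].

In repeated matrix games, an automaton can exploit all opponents with exponentially fewer states [3, 18]. There a wrong move costs only one stage payoff, whereas here it can lose the game. Our second consequence is a reactive counterpart of the anti-checkers of Lipton and Young [15], in a setting where the system cannot be reset between tests.

The proof uses several known tools: Savitch's doubling [22], elimination of inconsistent hypotheses [16], replacing a distribution by a small sample [1, 15], multiplicative weights [11, 17], and counters for parity conditions [4]. Our union bound over an ideal run resembles arguments for adversarially robust streaming [2].

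Two further ideas combine these tools. First, the opponent may replace the real history of a play by a canonical one. This leaves only exponentially many histories, so a polynomial sample of programs can stand in for all of them. Second, a cycle that cannot be repeated forever distinguishes the opponent's states before and after it. This lets us halve a set of possible states, which can happen only polynomially often.

## 2 Preliminaries

### 2.1 Succinct Games

A *game* $G$ has positions $V=\{0,1\}^n$ and an initial position $v_0$. Each position belongs to the *system* or to the *environment*, and has a priority in $\{1,\dots,d\}$. Its owner chooses a *move* $b\in\{0,1\}$, which determines the successor. The system wins an infinite play if the largest priority seen infinitely often is even, and the environment wins otherwise.

The game is given by $n$, $d$, $v_0$ and a deterministic Turing machine with a bounded tape that computes owners, successors and priorities. The size $|G|$ is the sum of $n$, $d$, the length of the machine's description and the length of its tape.

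A *safety game* has a set $\mathit{Bad}\subseteq V$ in place of the priorities, computed in the same way, which one player must avoid. We write $P$ for the player under consideration and $O$ for the opponent.

### 2.2 Online Turing Machines

A *program* for a player is an online Turing machine, as in [8], with a bounded binary storage tape whose initial content is part of the program. At each position of a play it may inspect that position on a read-only tape. It then writes its own move or reads that of the other player. It must always respond.

The *size* of a program is the length of its action table plus the length of its storage tape. "Of size $s$" always means of size at most $s$. A program *beats* a strategy if it wins the resulting play, and it is *winning* if it beats every strategy.

Fix $G$ and $s$. From now on, *polynomial* means polynomial in $|G|+s$. For some polynomial $r\ge1$, every program of size $s$ for $O$, together with its current configuration, is encoded by an element of $Q=\{0,1\}^r$. We call the elements of $Q$ *states*. A universal machine computes, in polynomial space, the move that a state makes at a position of $O$ and the next state after any move. Ill-formed or non-responding states receive default values.

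### 2.3 Paths and Plans

A *path* is a starting position followed by a sequence of moves. For a finite path $e$, let $\mathrm{Dom}(e)\subseteq Q$ be the set of states which, when started at the beginning of $e$, make exactly the moves that $e$ prescribes for $O$. For $q\in\mathrm{Dom}(e)$, let $q\cdot e$ be the state reached at the end.

A *population* is a nonnegative measure $\mu$ on $Q$ of total mass at most $1$. We write $\mu(e)$ for $\mu(\mathrm{Dom}(e))$. The population $\mu\cdot e$ is obtained by restricting $\mu$ to $\mathrm{Dom}(e)$ and applying $q\mapsto q\cdot e$. Thus
$$(\mu\cdot e)(e')=\mu(ee').$$

A *plan* is a finite path or a lasso $xz^\omega$, where $z$ is a nonempty cycle. Wherever a plan prescribes a move of $O$, the prefix up to that point followed by the other move is an *exit* of the plan. A finite plan is also counted as its own last exit. If $P$ follows a plan, then the play either completes an exit or follows a lasso forever.

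Let $0<\alpha\le 1/4$. A finite path $e$ is *$\alpha$-heavy* for $\mu$ if $\mu(e)>1-\alpha$. A plan is *$\alpha$-good* for $\mu$ if none of its exits is $\alpha$-heavy. Whichever exit of a good plan is taken, it rules out part of the population.

**Lemma 1.**

1. *Distinct exits of a plan have disjoint domains.*
2. *If a finite path $e$ is not $\alpha$-good for $\mu$, then either $\mu(e)>1-\alpha$ or $\mu(Q\setminus\mathrm{Dom}(e))>1-\alpha$. In the second case $\mu(e)<\alpha$.*
3. *If $h$ is empty or $\alpha$-heavy for $\mu$, and $\pi$ is $\alpha$-good for $\mu\cdot h$, then $h\pi$ is $\alpha$-good for $\mu$.*
4. *An exit of $xz^\omega$ with nonempty domain has length at most $|x|+2^r|z|$.*

*Proof.* Two exits prescribe different moves of $O$ after a common prefix, which gives (1). Applying (1) to the heavy exit of $e$ gives (2).

For (3), an exit that branches off inside $h$ has domain disjoint from $\mathrm{Dom}(h)$, so its mass is less than $\alpha$. Every other exit is $he$ for an exit $e$ of $\pi$.

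For (4), a state that completes $2^r$ repetitions of $z$ has been in the same state at two boundaries between repetitions. It therefore completes all repetitions. ∎

## 3 No Small Escape Implies Good Plans

Throughout this section we fix a set $U\subseteq V$. A path is *safe* if it stays in $U$ and, whenever it moves from a position of $O$, both successors of that position are in $U$. Subpaths, concatenations and exits of safe paths are safe.

We show that, from each position, either $O$ can force the play out of $U$ using polynomial space, or every population has a good safe plan with a short description. We use the constants
$$\varepsilon=\frac1{4(r+2)},\qquad B=2^n(r+2),\qquad D=\frac{2r}{\varepsilon^2},\qquad M=(B+3)^D.$$
Let $g$ be the least integer with $2^g>2^{2n}M$, and let $L_\ell=2^{g\ell}$. Note that $g$ is polynomial.

### 3.1 Certificates

For $0\le\ell\le r+1$, an *$\ell$-certificate* at a position $u$ consists of the following.

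- A set $E\subseteq V$ and a strategy for $O$. Every play from $u$ that follows the strategy must either visit a position outside $U$ within $L_\ell$ moves, or be in $E$ after exactly $L_\ell$ moves.
- For each $v\in E$, a safe path $w_v$ of length $L_\ell$ from $u$ to $v$, and a prefix $p_v$ of $w_v$.
- For each $v\in E$, safe finite paths $t_{v,1},\dots,t_{v,\ell}$, called *tests*, that start where $p_v$ ends. The set $I_v=\bigcap_i\mathrm{Dom}(t_{v,i})$ must have at most $2^{r-\ell}$ elements. For $\ell=0$ we take $I_v=Q$.

The paths $w_v$ need not follow the strategy. The *requirements* of the certificate are the paths $w_v$ and $p_vt_{v,i}$, and there are at most $B$ of them. The certificate *$\alpha$-fits* $\mu$ if all its requirements are $\alpha$-heavy for $\mu$.

An *$\ell$-scheme* assigns to each position $u$ a finite ordered family $\mathcal P(u)$ of safe plans from $u$, and a finite ordered family $\mathcal C(u)$ of $\ell$-certificates at $u$. Every requirement of a certificate in $\mathcal C(u)$ must belong to $\mathcal P(u)$. The *width* of the scheme is $\max_u|\mathcal C(u)|$.

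The scheme is *$\alpha$-complete* if, for every $u$ and every population $\mu$, some plan in $\mathcal P(u)$ is $\alpha$-good for $\mu$ or some certificate in $\mathcal C(u)$ $\alpha$-fits $\mu$.

**Lemma 2.** *There is a $\frac14$-complete $0$-scheme of width at most $2$.*

*Proof.* Let $\mathcal P(u)$ consist of the safe paths of length one from $u$. All prefixes $p_v$ will be empty.

If $u\notin U$, or if $u$ belongs to $O$ and has a successor outside $U$, take one certificate with $E=\emptyset$. It fits every population.

If $u\in U$ belongs to $P$, take one certificate in which $E$ is the set of successors in $U$, each reached by a single move. Such a move is its own only exit, so it is either good or heavy.

Otherwise $u$ belongs to $O$ and both moves are safe. Take one certificate for each move $b$, in which $O$ plays $b$ and the only path is that move. The two moves are the exits of the plan consisting of move $0$. So that plan is good or one of the certificates fits. ∎

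### 3.2 Composing Certificates

**Lemma 3.** *Let $\ell\le r$ and $0<\alpha\le1/4$. From an $\alpha$-complete $\ell$-scheme $(\mathcal P,\mathcal C)$ of width at most $M$, we can construct an $\alpha$-complete $(\ell+1)$-scheme $(\mathcal P',\mathcal C')$.*

*Proof.* Say that a population $\nu$ *approves* a path $e$ if $\nu(e)>1/2$.

**The search.** We define a procedure $\mathrm{Search}(j,u,\nu)$. It returns a set $E$, a path $W_v$ from $u$ to each $v\in E$, and a strategy for $O$.

- For $j=0$, it selects the first certificate in $\mathcal C(u)$ all of whose requirements $\nu$ approves, and returns its set, paths and strategy. If there is none, it *fails* and returns the empty set.
- For $j+1$, it first calls $\mathrm{Search}(j,u,\nu)$, obtaining $E'$ and paths $W'_y$. For each $y\in E'$ in turn, it calls $\mathrm{Search}(j,y,\nu\cdot W'_y)$, obtaining $E^y$ and paths $W^y_v$. It returns $E=\bigcup_yE^y$, and $W_v=W'_yW^y_v$ for the least $y$ with $v\in E^y$. The strategy follows that of the first call and, on arriving at $y$, that of the call for $y$.

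In the second half, the strategy acts as though the path to $y$ had been $W'_y$, whatever path was really played. If no call fails, induction shows that it forces the play out of $U$, or into $E$ after $2^jL_\ell$ moves.

Consider a run of $\mathrm{Search}(g,u,\nu)$, and call its invocations with $j=0$ *leaves*. There are at most $(2^n+1)^g$ leaves. Each has the form $\mathrm{Search}(0,u',\nu\cdot h)$ for a safe path $h$ from $u$ to $u'$, which we call its *history*. Induction on $j$ gives two facts.

- **(a)** A nonempty history is $h'w$, where $h'$ is the history of an earlier leaf and $w$ is a path $w_v$ of the certificate selected there.
- **(b)** Each returned path $W_v$ is a concatenation of $2^g$ *blocks*. Each block is a path of the certificate selected at a leaf whose history is the part of $W_v$ preceding that block.

**Adding a test.** Suppose that no leaf fails, and let $v\in E$. The *type* of a block of $W_v$ consists of its first position, its certificate and its last position. There are at most $2^{2n}M<2^g$ types, so two blocks have the same type. Take the first such pair. The two blocks come with the same prefix $p$, tests $t_1,\dots,t_\ell$ and set $I$.

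Let $x$ and $xz$ be the prefixes of $W_v$ that end where $p$ ends in the earlier and the later block. Then $z$ is a nonempty cycle, and $\Lambda_v=xz^\omega$ is a safe lasso.

We look for an exit $t$ of $z^\omega$ such that $\nu$ approves $xzt$. By Lemma 1(1) there is at most one. If there is none, the run fails. Otherwise $t$ and $zt$ are distinct exits of $z^\omega$, so their domains are disjoint, and one of them contains at most half of $I$.

- If $|I\cap\mathrm{Dom}(t)|\le|I|/2$, take $p_v=xz$ and the tests $t_1,\dots,t_\ell,t$.
- Otherwise take $p_v=x$ and the tests $t_1,\dots,t_\ell,zt$.

In both cases the new set $I_v$ has at most $2^{r-\ell-1}$ elements, and the last requirement is $xzt$. Thus a run that does not fail produces an $(\ell+1)$-certificate.

**The new scheme.** Put
$$N=(2^n+1)^gMB+2^n,$$
and let $m$ be the least integer greater than $8\ln(2N)$. This is polynomial. A *sample* is a population given by a list of at most $m$ states, each of mass $1/m$. If $\nu$ is a sample, then so is $\nu\cdot e$.

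Let $\mathcal C'(u)$ consist of the certificates produced by those runs of $\mathrm{Search}(g,u,\nu)$ on samples $\nu$ that do not fail. Let $\mathcal P'(u)$ contain the following plans, for every sample $\nu$:

- each $h\pi$, where $h$ is the history of a leaf, ending at $u'$, and $\pi\in\mathcal P(u')$;
- the lassos $\Lambda_v$, if no leaf fails;
- the requirements of the certificate produced, if the run does not fail.

**Completeness.** Let $\mu$ be a population with no $\alpha$-good plan in $\mathcal P'(u)$. Consider the *ideal run* $\mathrm{Search}(g,u,\mu)$, which is used only in the analysis. Its *questions* are:

- all paths $he$, where $h$ is the history of a leaf, ending at $u'$, and $e$ is a requirement of a certificate in $\mathcal C(u')$;
- the paths $xzt$ that it finds when adding tests.

There are at most $N$ questions, and they are determined by $\mu$.

Draw $m$ states independently from $\mu$, where a draw yields nothing with probability $1-\mu(Q)$. By Hoeffding's inequality, the resulting sample misestimates a given question by at least $1/4$ with probability at most $2\exp(-m/8)<1/N$. We can therefore fix a sample $\nu$ whose error on every question is less than $1/4$.

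We claim that the runs on $\mu$ and $\nu$ have the same leaves with the same histories, and that at a leaf with history $h$ both select the same certificate, which $\alpha$-fits $\mu\cdot h$.

Assume this for all earlier leaves. The next leaf then has the same history $h$ in both runs. Let $u'$ be its endpoint. By (a), $h$ is empty or $\alpha$-heavy for $\mu$. Since $h$ is a history of the run on $\nu$, every $h\pi$ with $\pi\in\mathcal P(u')$ belongs to $\mathcal P'(u)$. By Lemma 1(3), no such $\pi$ is $\alpha$-good for $\mu\cdot h$. Hence some certificate in $\mathcal C(u')$ $\alpha$-fits $\mu\cdot h$.

Every requirement $e$ of a certificate in $\mathcal C(u')$ is among these plans $\pi$. So Lemma 1(2) gives
$$\mu(he)>1-\alpha\ge\tfrac34\qquad\text{or}\qquad\mu(he)<\alpha\le\tfrac14.$$
Both populations approve $he$ in the first case, and neither does in the second. They therefore select the same certificate, and it $\alpha$-fits $\mu\cdot h$. This proves the claim.

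The two runs thus return the same paths $W_v$ and form the same lassos $\Lambda_v$. By (b) and the claim, $W_v$ and all the paths $xt_i$ and $xzt_i$ are $\alpha$-heavy for $\mu$.

The lasso $\Lambda_v$ belongs to $\mathcal P'(u)$, so it has an $\alpha$-heavy exit. This exit cannot branch off inside $xz$, because its domain would then be disjoint from that of the heavy path $W_v$. It is therefore $xzt$ for an exit $t$ of $z^\omega$. This path is a question, so $\nu$ approves it too. Hence the run on $\nu$ does not fail, and its certificate $\alpha$-fits $\mu$. ∎

### 3.3 Pruning Certificates

The new scheme may be much wider than $M$. The next lemma restores the bound at a small cost in $\alpha$.

**Lemma 4.** *Let $2\varepsilon\le\alpha\le1/4$. In an $\alpha$-complete scheme we can delete certificates so that the result is $(\alpha-\varepsilon)$-complete and has width at most $M$.*

*Proof.* Fix $u$. We build a tree of depth at most $D$ whose nodes are probability distributions on $Q$ with full support. The root is uniform. To each node $\lambda$ of depth less than $D$ we assign some sets $T\subseteq Q$, each with $\lambda(T)\le1-\alpha$.

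*Case 1: some plan in $\mathcal P(u)$ is $\alpha$-good for $\lambda$.* Take the first such plan, and list its exits in the order in which they branch off. If their total mass is at most $1/2$, assign the union of their domains. Otherwise consider the first exit at which the cumulative mass exceeds $1/2$. Assign three sets: its domain, the union of the earlier domains, and the union of the later domains. The first has mass at most $1-\alpha$ because the plan is good, and the others have mass at most $1/2$.

*Case 2: there is no such plan.* Then some certificate $\alpha$-fits $\lambda$, and we *keep* the first one. For each of its requirements $e$, assign the set $Q\setminus\mathrm{Dom}(e)$, whose mass is less than $\alpha$.

For each assigned set $T$, the node has the child
$$\lambda_T(q)=\frac{\lambda(q)\,(1+\varepsilon)^{[q\in T]}}{1+\varepsilon\lambda(T)}.$$
Each node has at most $B+3$ children, so at most $M$ certificates are kept. We delete all the others.

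Suppose that a population $\mu$ has no $(\alpha-\varepsilon)$-good plan and no kept certificate that $(\alpha-\varepsilon)$-fits it. Then every node of depth less than $D$ has an assigned set with
$$\mu(T)>1-\alpha+\varepsilon.$$
In Case 1, take the set containing the domain of the exit that is heavy for $\mu$. In Case 2, some requirement is not heavy for $\mu$. It is also a plan, so Lemma 1(2) gives the set.

Follow such sets from the root, and consider
$$\Phi(\lambda)=\sum_q\mu(q)\ln\lambda(q).$$
This is at least $-r\ln2$ at the root and is never positive. Each step increases it by
$$
\begin{aligned}
\mu(T)\ln(1+\varepsilon)-\mu(Q)\ln(1+\varepsilon\lambda(T))
&\ge(1-\alpha+\varepsilon)(\varepsilon-\varepsilon^2/2)-\varepsilon(1-\alpha)\\
&\ge\varepsilon^2/2.
\end{aligned}
$$
After $D$ steps it has increased by at least $r>r\ln2$, a contradiction. ∎

### 3.4 Obtaining Good Plans

Start with the scheme of Lemma 2, and apply Lemma 3 followed by Lemma 4 a total of $r+1$ times. After $\ell$ applications we have a $(\frac14-\ell\varepsilon)$-complete $\ell$-scheme of width at most $M$. The final scheme is thus an $\varepsilon$-complete $(r+1)$-scheme.

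This scheme is exponentially large, but we never store it. Plans and certificates are named by indices, and we recompute their parts when needed. Appendix A proves the following.

**Lemma 5.** *The indices of the final scheme, and the binary lengths of its finite paths and of the prefixes and cycles of its lassos, have polynomial length. With an oracle for $U$, we can decide in polynomial space whether an index is in use and whether a position is in the set $E$ of a certificate. We can also compute any move of a plan, and execute the strategy of a certificate, in polynomial space. The polynomial does not depend on $U$.*

Suppose that a certificate of the final scheme $\varepsilon$-fits $\mu$, and that $v\in E$. Each of the $r+1$ tests for $v$ has mass greater than $1-\varepsilon$ under $\mu\cdot p_v$. So
$$(\mu\cdot p_v)(I_v)>1-(r+1)\varepsilon>0.$$
But $|I_v|\le2^{-1}$, so $I_v$ is empty. Hence a certificate that fits any population has $E=\emptyset$.

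Let $U^+$ be the set of positions at which the final scheme has no certificate with $E=\emptyset$. At such a position, completeness provides a good plan for every population. In particular a safe plan starts there, so $U^+\subseteq U$. We have proved the main result of this section.

**Theorem 6.** *For every $U\subseteq V$ there is a set $U^+\subseteq U$ with the following properties, where all space bounds are relative to an oracle for $U$ and are independent of $U$.*

1. *Membership in $U^+$ can be decided in polynomial space.*
2. *From every $u\notin U^+$, player $O$ can force a visit to $V\setminus U$ using polynomial space.*
3. *For every $u\in U^+$ and every population $\mu$, some plan in $\mathcal P(u)$ is $\varepsilon$-good for $\mu$. These plans are safe and can be computed as in Lemma 5.*

## 4 Good Plans Imply Determinacy for Safety

Let $G$ be a safety game in which $P$ must avoid $\mathit{Bad}$. Define
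$$U_0=V\setminus\mathit{Bad},\qquad U_{i+1}=U_i^+,\qquad k=r/\varepsilon.$$
Each set is computed from the previous one in space bounded by the same polynomial. Since $k$ is polynomial, the sets $U_0,\dots,U_k$ and their plans and strategies can all be computed in polynomial space without oracles.

Suppose first that $v_0\notin U_k$. By Theorem 6, $O$ can force the play out of $U_{k-1}$, then out of $U_{k-2}$, and so on until it reaches $\mathit{Bad}$. This takes polynomial space and works against every strategy of $P$.

Now suppose that $v_0\in U_k$. We describe a program for $P$ that follows one plan after another. After $j$ plans, the play so far is
$$h_j=e_1\cdots e_j,$$
where $e_i$ is the exit taken from the $i$th plan. We maintain that $h_j$ ends in $U_{k-j}$.

Let $S_j=\mathrm{Dom}(h_j)$ be the set of initial states of $O$ that are consistent with the play. Let $\lambda_j$ be the uniform distribution on $S_j$, and put $\mu_j=\lambda_j\cdot h_j$. The program applies Theorem 6 with $U=U_{k-j-1}$, and follows the first plan that is $\varepsilon$-good for $\mu_j$.

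This plan and its exits stay in $U_{k-j-1}\subseteq U_0$. If the play follows it forever, then $P$ wins. Otherwise the play completes an exit $e_{j+1}$, and
$$\frac{|S_{j+1}|}{|S_j|}=\mu_j(e_{j+1})\le1-\varepsilon.$$

If the opponent is a program of size $s$, its initial state lies in every $S_j$. Therefore
$$1\le(1-\varepsilon)^j2^r,$$
which implies $j<k$. So the next plan is always defined, and the play never leaves $U_0$.

It remains to bound the storage. The program records each $e_i$ by the index of the plan and the number of the exit. By Lemma 1(4), an exit with nonempty domain has a number of polynomial length. From this record it can replay $h_j$ against any state, and so compute $\mu_j(e)$ by counting states. It can therefore test whether a plan is good in polynomial space.

While following a lasso, the program keeps its place in the cycle and stops counting exits once the bound of Lemma 1(4) has been passed. If the play becomes inconsistent with every state, it plays $0$ from then on. This gives the following theorem.

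**Theorem 7.** *In every safety game, either $P$ has a program of polynomial size that avoids $\mathit{Bad}$ against every program of size $s$, or $O$ has a program of polynomial size that reaches $\mathit{Bad}$ against every strategy.*

## 5 Determinacy for Safety Implies Determinacy for Parity

Let $G$ be a parity game. By adding $1$ to all priorities if necessary, assume that $P$ wins when the largest priority seen infinitely often is even.

Following [4], we form a safety game $G'$ by adding a counter $c_p\in\{0,\dots,K\}$ for each odd priority $p$, where $K=2^n+1$. The counters start at zero. On leaving a position of priority $p$, we reset all counters of smaller index and, if $p$ is odd, increment $c_p$. A position is bad if some counter equals $K$.

The size of $G'$ is polynomial in $|G|$, and a play that avoids the bad positions is won by $P$ in $G$. For the other alternative of Theorem 7 we need the following lemma.

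**Lemma 8.** *If $O$ has a program of size $S$ that forces a bad position in $G'$, then $O$ has a winning program in $G$ of size polynomial in $|G|+S$.*

*Proof.* Let $\mathcal D$ be the graph of all pairs of a position of $G'$ and a configuration of the program that can be reached when $O$ follows the program. Bad nodes have no outgoing edges. The graph is finite, and it is acyclic because every play reaches a bad node.

A node is *$p$-fresh* if it is not bad and all its counters of index at most $p$ are zero. A node $z'$ is *$p$-reachable* from $z$ if there is a path from $z$ to $z'$, possibly empty, on which every node before the last has priority at most $p$.

For $p=0,\dots,d$ and every $p$-fresh node $z$, we construct a strategy $\tau_p(z)$ in $G$ that starts at the position of $z$. Every play following it will satisfy one of two conditions.

- It sees only priorities at most $p$, and $O$ wins it.
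- At its first position of priority greater than $p$, the strategy *names* a node with that position which is not bad and is $p$-reachable from $z$.

The strategy $\tau_0(z)$ names $z$ immediately.

For $p\ge1$, the strategy works in rounds. A round starts from a $(p-1)$-fresh node $y$ that has the current position and is $p$-reachable from $z$. Initially $y=z$. We run $\tau_{p-1}(y)$. If it never names a node, then $O$ wins. If it names a node of priority greater than $p$, we name the same node.

Otherwise it names a node $y'$ of priority $p$. We let the play make one more move, following the program from $y'$ if it is $O$'s turn. Let $y''$ be the corresponding successor of $y'$. It is $p$-reachable from $z$, its counters below $p$ are zero, and its counters above $p$ equal those of $z$.

If $p$ is even, then $y''$ is $(p-1)$-fresh, and we start the next round from it. Since $\mathcal D$ is acyclic, there are only finitely many rounds.

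If $p$ is odd, let $Y_i$ be the set of $G$-positions of the $(p-1)$-fresh nodes that are $p$-reachable from $z$ and have $c_p\le i$. Since
$$\emptyset\ne Y_0\subseteq Y_1\subseteq\cdots\subseteq V,$$
there is an $i<2^n$ with $Y_i=Y_{i+1}$. We maintain that each round starts with $c_p\le i$. Then $y''$ has $c_p\le i+1<K$, so it is $(p-1)$-fresh and its position lies in $Y_{i+1}=Y_i$. We start the next round from a node witnessing membership in $Y_i$. If there are infinitely many rounds, then $p$ is the largest priority seen infinitely often, and $O$ wins.

The initial node $z_0$ is $d$-fresh, and $\tau_d(z_0)$ is winning because no priority exceeds $d$. It stores a constant number of nodes and one integer for each priority. Its remaining work consists of reachability queries in $\mathcal D$, which take space polynomial in $|G|+S$ [22]. ∎

A program for $G$ can be used in $G'$ by ignoring the counters, and a program for $G'$ can be used in $G$ by maintaining them itself. Theorem 7 and Lemma 8 therefore give our main theorem.

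**Theorem 9.** *There is a polynomial $f$ such that, for every game $G$, every $s$, and either choice of player $P$, at least one of the following holds.*

1. *$P$ has a program of size $f(|G|+s)$ that beats every program of size $s$ for $O$.*
2. *$O$ has a winning program of size $f(|G|+s)$.*

The theorem is constructive. Each of the two programs is a fixed machine with $G$ and $s$ on its tape, so both can be written down in time polynomial in $|G|+s$. The polynomial-space test $v_0\in U_k$ in $G'$ selects one that is correct.

If the system has a winning strategy, then the environment has no winning program. Taking $P$ to be the system gives the first consequence.

**Corollary 10.** *If the system has a winning strategy in $G$, then for every $s$ it has a program of size $f(|G|+s)$ that beats every environment of size $s$.*

For the second, let $\mathrm{strong}(G)$ be the least size of a winning program for the system. Let $\mathrm{weak}(G)$ be the least $s$ such that every environment strategy is beaten by some system program of size $s$. Taking $P$ to be the environment gives the following.

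**Corollary 11.** *If every environment program of size $f(|G|+s)$ is beaten by some system program of size $s$, then the system has a winning program of size $f(|G|+s)$. In particular, in every game won by the system,*
$$\mathrm{weak}(G)\le\mathrm{strong}(G)\le f\bigl(|G|+\mathrm{weak}(G)\bigr).$$

Finally, we can apply the theorem to both players. Below the size needed for a winning program, a polynomial advantage in size decides the outcome, even for the player who loses under perfect play.

**Corollary 12.** *If neither player has a winning program of size $f(|G|+s)$, then each player has a program of that size that beats all programs of size $s$ for the other.*

## 6 Small and Fast Systems Are Equivalent to PSPACE ⊆ P/poly

Our programs may take exponential time for one move. As in [8], call a program *fast* if it responds in polynomial time. Against unrestricted environments, the existence of small and fast systems is equivalent to EXPTIME $\subseteq$ P/poly [8]. Against small environments the relevant class is PSPACE.

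Suppose that PSPACE $\subseteq$ P/poly. One step of the program in Corollary 10 maps $G$, $s$ in unary, a configuration, a position and possibly an opposing move to a new configuration and possibly a move. Each bit of this map is computable in polynomial space, and hence by a circuit of polynomial size. A program that stores and evaluates these circuits is small and fast.

For the converse, consider the following game $G_n$. The environment writes $n$ bits encoding a closed prenex quantified Boolean formula $\psi$, where invalid strings encode *true*. The system announces a bit $b$. The variables are then assigned in order. If $b=1$, the system assigns the existential variables and the environment assigns the universal ones. If $b=0$, the roles are exchanged. The system wins if the matrix evaluates to $b$.

This game has size polynomial in $n$, and the system wins it by announcing the truth value of $\psi$. For each $\psi$, there is an environment of size polynomial in $n$ that writes $\psi$ and then plays optimally. It beats every system that announces the wrong value. So the first $n+1$ moves of a small and fast system that beats all these environments decide $\psi$. They can be simulated by a circuit of polynomial size, and the problem is PSPACE-complete. We have shown the following.

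**Theorem 13.** *The programs in Corollary 10 can always be chosen to have polynomial size and polynomial response time if, and only if, PSPACE $\subseteq$ P/poly.*

## 7 Automata, CTL and LTL Specifications

In this section, systems and environments are online Turing machines that exchange letters bit by bit. In each round the environment supplies an input letter and the system replies with an output letter.

We begin with a universal co-Büchi word automaton $\mathcal U$ whose transition relation is given by a circuit or a space-bounded machine. The size $|\mathcal U|$ counts its states, the number of bits in a letter, and this description, including the space bound.

The complement of its language is recognized by the same automaton, read as a nondeterministic Büchi automaton. Piterman's construction [19] turns a Büchi automaton with $N$ states into a deterministic parity automaton with $2N$ priorities. Its states have descriptions of length polynomial in $N$, and successors are computable in time polynomial in $N$ given the transition relation.

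We complement the resulting parity condition and let the players write the letters. Positions in the middle of a round receive a priority below all others. This gives a game of size polynomial in $|\mathcal U|$. Systems and environments translate to and from programs for this game with polynomial overhead. Corollaries 10 and 11 yield the following.

**Theorem 14.** *Let $\mathcal U$ be a universal co-Büchi word automaton.*

1. *If $\mathcal U$ is realizable, then for every $s$ there is a system of size polynomial in $|\mathcal U|+s$ that satisfies it against all environments of size $s$.*
2. *If for every environment some system of size $s$ satisfies $\mathcal U$, then one system of size polynomial in $|\mathcal U|+s$ satisfies it against all environments.*

A CTL formula speaks about the whole tree of behaviours, so it cannot be evaluated against a single environment. We therefore use the usual game in which the system also states which subformulas hold and supplies witnesses for the existential ones. Appendix B defines this game and proves the next lemma.

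**Lemma 15.** *For every CTL formula $\phi$ there is a game $G_\phi$ of size polynomial in $|\phi|$ such that a winning program of size $S$ yields a model of $\phi$ of size polynomial in $|\phi|+S$, and conversely.*

Together with Corollary 11, this characterizes the individual formulas that have small models in the sense of [8].

**Theorem 16.** *For a realizable CTL formula $\phi$, the least size of an online Turing machine model and the number $\mathrm{weak}(G_\phi)$ are each bounded by a polynomial in $|\phi|$ and the other.*

An LTL formula $\phi$ translates to a universal co-Büchi automaton with $2^{O(|\phi|)}$ states, by applying [23] to $\lnot\phi$. Both parts of Theorem 14 therefore hold with $2^{|\phi|}$ in place of $|\mathcal U|$. The exponential cannot be avoided, even against very small environments, as Appendix C shows.

**Lemma 17.** *There are realizable LTL formulas $\phi_n$ of length $O(n^2)$, and a polynomial $s(n)$, such that every system satisfying $\phi_n$ against all environments of size $s(n)$ has size $\Omega(2^n)$.*

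**Theorem 18.** *For every realizable LTL formula $\phi$ and every $s$, there is a system of size polynomial in $2^{|\phi|}+s$ that satisfies $\phi$ against all environments of size $s$. For some formulas, size $2^{\Omega(\sqrt{|\phi|})}$ is necessary already when $s$ is polynomial in $|\phi|$.*

## A Proof of Lemma 5

We first bound the descriptions. The numbers $g$, $m$ and $D$ are polynomial and are the same at every stage.

**Indices.** A certificate from Lemma 3 is indexed by a sample, and pruning does not change indices. A leaf of the search is identified by its $g$ choices of recursive call, each of which takes $n+1$ bits. A new plan is indexed either by a sample, a leaf and an old plan, or by a sample, a position and a number identifying a lasso or requirement. Index lengths therefore grow by at most a fixed polynomial at each of the $r+1$ stages.

**Lengths.** By Lemma 1(4), a new test has length at most $(2^r+1)L_{\ell+1}$. A new plan is an old plan preceded by at most $L_{\ell+1}$ moves, a requirement, or a lasso whose prefix and cycle have total length at most $L_{\ell+1}$. All these lengths have polynomially many bits.

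We now show that each construction takes space bounded by a fixed polynomial when it has an oracle for the preceding scheme. We use the oracle to test indices and membership in the sets $E$, to obtain lengths and individual moves of paths, and to execute one step of a strategy on a given memory content.

**Composition.** A call of Search on a sample stores a constant number of positions, samples and counters. It recomputes the results of its subcalls whenever they are needed. In particular, it obtains $\nu\cdot W'_y$ by generating the moves of $W'_y$ one at a time and updating each state of the sample. The recursion depth is $g$.

The same recursion finds the history of any leaf and the type of any block. We find failures and equal types by enumeration. We find the exit $t$ by enumerating exits up to the bound of Lemma 1(4), and we compute $|I\cap\mathrm{Dom}(t)|$ by enumerating $Q$.

The composed strategy stores one frame for each of the $g$ levels of the search, together with the memory of one strategy of the preceding scheme. Its memory thus grows by a fixed polynomial at each stage.

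**Pruning.** A node of the tree is identified by at most $D$ branch numbers. Its distribution is proportional to $(1+\varepsilon)^{c(q)}$, where $c(q)\le D$ counts the sets on its branch that contain $q$. These weights and their sums are rationals with polynomially many bits.

Given the weights, we find the first good plan or fitting certificate by enumerating indices, exits and states. This determines the sets assigned to the node. The weights at a node are computed from the sets at its ancestors, so the recursion depth is $D$. To decide whether a certificate is kept, we enumerate the nodes.

The scheme of Lemma 2 is computed directly from $G$ and $U$. The final scheme is obtained from it by $2(r+1)$ constructions. Their working spaces and query lengths share one polynomial bound, and composing them adds their space requirements. The total is polynomial. ∎

## B Proof of Lemma 15

As in [8], a machine is a model of $\phi$ if its tree of inputs and outputs, with a fixed first input, satisfies $\phi$. Put $\phi$ in negation normal form, using next ($\mathcal X$), until ($\mathcal U$) and release ($\mathcal R$).

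In each round of $G_\phi$, the environment gives an input, which is fixed in the first round. The system gives an output, a set $H$ of subformulas, and an input letter for each existential temporal subformula, called its *witness*. A temporal subformula is *active* in the round if it is universal or if the next input is its witness. Write $H'$ for the set given in the next round, and let $\mathsf Q\in\{A,E\}$. The rules are as follows.

- Initially $\phi\in H$. Literals in $H$ agree with the current letters. A conjunction in $H$ has both conjuncts in $H$, and a disjunction has at least one disjunct in $H$.
- If $\mathsf Q\mathcal X\psi\in H$ is active, then $\psi\in H'$.
- If $\mathsf Q(\psi\,\mathcal U\,\chi)\in H$ and $\chi\notin H$, then $\psi\in H$. If the formula is also active, it must be in $H'$, and we say that it is *carried*.
- If $\mathsf Q(\psi\,\mathcal R\,\chi)\in H$, then $\chi\in H$. If also $\psi\notin H$ and the formula is active, it must be in $H'$.

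The system wins if it obeys the rules and, for each until formula, there are infinitely many rounds in which that formula is not carried. A counter cycling through the until formulas makes this a parity condition. A position stores the data of two rounds and this counter, so the game has polynomial size.

Given a winning program, maintain the position of the game and discard the sets and witnesses from the output. Induction on subformulas shows that every formula in $H$ holds at the corresponding node of the resulting tree. For a universal formula we consider every path, and for an existential formula we follow its witnesses. An until formula cannot remain unfulfilled on such a path, since it would then be carried forever. We obtain a model of the required size.

Conversely, a model of size $S$ defines a graph whose nodes consist of a configuration and the latest input and output. These have descriptions of length polynomial in $|\phi|+S$. CTL model checking takes space polynomial in the formula and the logarithm of the number of nodes [14]. So, within polynomial space, the system can let $H$ be the set of true subformulas.

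For a true existential next or release formula, it chooses a successor that meets the obligation in the rules, if there is one. For an unfulfilled true existential until formula, it chooses the first step of a shortest witnessing path, again in polynomial space [22]. All rules are obeyed. A universal until cannot be carried forever because it is true, and an existential until cannot be carried forever because its distance to fulfilment decreases. ∎

## C Proof of Lemma 17

There is one input proposition $m$. The outputs are address bits $a_1,\dots,a_n$, a value bit $x$ and a carry bit $c$. Put $z=\bigwedge_i\lnot a_i$. The formula $\phi_n$ contains the conjuncts
$$z,\qquad \mathsf G\bigwedge_i\Bigl(\mathcal Xa_i\leftrightarrow\bigl(a_i\oplus\textstyle\bigwedge_{j<i}a_j\bigr)\Bigr),$$
$$\mathsf G(z\to c),\qquad \mathsf G\bigl(\mathcal X\lnot z\to(\mathcal Xc\leftrightarrow(c\land x))\bigr).$$
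They make the address count modulo $2^n$, dividing the output into rows of length $2^n$. The values of $x$ in a row form a binary number, least significant bit first. The values of $x\oplus c$ form its successor modulo $2^{2^n}$.

Call a step *flagged* if $\mathcal Xm$ holds there. Define
$$\langle\psi\rangle=(\lnot\mathcal Xm)\ \mathcal U\ (\mathcal Xm\land\psi),\qquad \mathit{same}=\bigwedge_i(a_i\leftrightarrow\langle a_i\rangle).$$
Thus $\langle\psi\rangle$ evaluates $\psi$ at the next flagged step. The last conjunct of $\phi_n$ is
$$\mathsf G\Bigl(\bigl(\lnot\mathcal Xm\land\mathit{same}\land\mathcal X(\lnot\mathit{same}\ \mathcal U\ \mathcal Xm)\bigr)\to\bigl(\langle x\rangle\leftrightarrow(x\oplus c)\bigr)\Bigr).$$
Given the address rules, its premise holds exactly when the next flagged step is $2^n$ steps ahead. A system that makes each row the successor of the previous one therefore realizes $\phi_n$. The formula has length $O(n^2)$.

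Consider the silent environment, which never sets $m$, and one environment $E_a$ for each address $a$. The environment $E_a$ remembers $x\oplus c$ from the latest step with address $a$, and compares it with $x$ at the next such step. At the first mismatch it sets $m$ in the following step, and it is silent otherwise. All these environments have size polynomial in $n$.

Suppose that a system is correct against all of them. Against the silent environment it obeys the address and carry rules. If some row were not the successor of the previous one, let $a$ be the address of the first wrong bit. The play against $E_a$ would be identical through that step, and $E_a$ would flag it, violating the last conjunct.

So, against the silent environment, the system outputs all $2^{2^n}$ possible rows. Its configuration at the start of a row determines that row. A machine of size $S$ has $2^{O(S)}$ configurations, and hence $S=\Omega(2^n)$. ∎
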